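\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\GL}{Gy\H{o}ri--Lov\'asz}

\title{Connected $k$-partition of general graphs and $k$-connected graphs:\\ factor two and optimal additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{connected $k$-partition} divides the vertices of a graph into $k$ sets, each inducing a connected subgraph. In Balanced Connected Partition (BCP) the vertices carry weights, and one minimizes the weight of the heaviest part or maximizes that of the lightest. The known approximation ratios for both objectives were $3$ on general graphs and $c-1$ on graphs without an induced $K_{1,c}$. We give $2$-approximations for both objectives on all graphs. For the min-max objective this is optimal: ratio $2-\varepsilon$ is NP-hard, even on claw-free graphs.

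We also consider $k$-connected graphs with prescribed terminals and target weights $w_1,\dots,w_k$. We compute in polynomial time a connected partition in which every part misses its target, from above or from below, by at most $(1-\frac1k)\wmax$, where $\wmax$ is the largest vertex weight. The constant $1-\frac1k$ is best possible for every $k$.
\end{abstract}

\section{Introduction}

Districting, dividing a road network and distributing an area among robots all ask for a given number of connected regions of similar size. The usual model is a connected graph with vertex weights. A partition $T_1,\dots,T_k$ of its vertices is a \emph{connected $k$-partition} if each $T_i$ is nonempty and induces a connected subgraph. There are two standard ways to measure balance.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\textsc{Min-Max BCP} (\textsc{Max-Min BCP})\\[2pt]
\emph{Input:} A connected graph $G=(V,E,w)$ with $w\colon V\to\mathbb N$, and an integer $k\le |V|$.\\
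\emph{Task:} Compute a connected $k$-partition with $\max_i w(T_i)$ as small as possible (with $\min_i w(T_i)$ as large as possible, respectively).}}
\end{center}

Casel et al.~\cite{crown} gave $3$-approximations for both problems. Bornd\"orfer et al.~\cite{source} gave $(c-1)$-approximations on \emph{$c$-claw-free} graphs, that is, graphs with no induced $K_{1,c}$. This beats the ratio $3$ only for claw-free graphs ($c=3$), where it equals $2$. We show that ratio $2$ needs no assumption on the graph.

\begin{theorem}\label{thm:minmax}
\textsc{Min-Max BCP} has a polynomial-time $2$-approximation on all graphs.
\end{theorem}

\begin{theorem}\label{thm:maxmin}
\textsc{Max-Min BCP} has a polynomial-time $2$-approximation on all graphs.
\end{theorem}

In the edge version \textsc{BCEP}, the weighted edges of a graph are partitioned into $k$ connected sets. This is BCP on the line graph, which is claw-free. Theorem~\ref{thm:minmax} cannot be improved even in this case.

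\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$, it is NP-hard to approximate \textsc{Min-Max BCEP} within $2-\varepsilon$ on graphs of maximum degree $3$ with polynomially bounded weights. Hence the same hardness holds for \textsc{Min-Max BCP} on claw-free graphs.
\end{theorem}

Thus, unless $\mathsf P=\mathsf{NP}$, the best ratio for \textsc{Min-Max BCP} is exactly $2$ on general graphs and on $c$-claw-free graphs for every $c\ge3$. For \textsc{Max-Min BCP} we do not determine the best ratio; it lies between $3/2$ and $2$. We have not tried to match the near-linear running times of~\cite{source}.

When the graph is $k$-connected, each part can be given its own target. Gy\H{o}ri~\cite{gyori} and Lov\'asz~\cite{lovasz} proved that such a graph has a connected $k$-partition with any prescribed positive sizes summing to $|V|$, and with a prescribed \emph{terminal} $t_i$ in the $i$-th part. With vertex weights and targets $w_i$, there is a partition with $|w(T_i)-w_i|<\wmax$ for all $i$~\cite{chen,chandran,hoyer}, but these proofs give no polynomial algorithm.

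Bornd\"orfer et al.~\cite{source} dropped the terminals, assumed $w_i\ge\wmax$, and achieved
\[
\tfrac13 w_i\le w(T_i)\le\max\{r,3\}\,w_i,\qquad r=\max_i w_i/\min_i w_i,
\]
in time $O(k|V|^2|E|)$. Recently, Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani~\cite{hjkm} found a polynomial algorithm for the exact \GL{} theorem. They also treat the weighted setting of~\cite{chen}, where the targets are capacities and the parts are bounded from above with an additive error. Building on their method, we bound the parts on both sides with the optimal error.

\begin{theorem}\label{thm:gl}
Let $G=(V,E,w)$ be $k$-connected, let $t_1,\dots,t_k$ be distinct vertices, and let $W$ be the largest weight of any other vertex. Let $w_i\ge w(t_i)$ be rational targets with $\sum_i w_i=w(V)$. Then a connected $k$-partition with $t_i\in T_i$ and
\[
|w(T_i)-w_i|\le\Bigl(1-\frac1k\Bigr)W\qquad\text{for all } i
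\]
can be computed with $O(k|V|^2|E|+|V|^3\log^2|V|)$ arithmetic operations. For every $k\ge2$, the constant $1-\frac1k$ cannot be lowered on either side.
\end{theorem}

With unit weights and integer targets the error is less than one, so the \GL{} theorem itself is a special case. In the setting of~\cite{source}, both factors drop below $2$ and the dependence on $r$ disappears.

\begin{corollary}\label{cor:mult}
Let $G$ be $k$-connected, $\sum_i w_i=w(V)$ and $\min_i w_i\ge\wmax$. Within the same time one can compute a connected $k$-partition with $w_i/(2-\frac1k)\le w(T_i)\le(2-\frac1k)\,w_i$ for all $i$.
\end{corollary}

\subsection{Related work}

Both BCP objectives are solvable in linear time on trees~\cite{frederickson}. For small $k$, ratios below $2$ are known; see for instance~\cite{chlebikova,chenlin,moura}. Chataigner et al.~\cite{chataigner} excluded ratios below $6/5$ for \textsc{Max-Min BCP}. It is NP-complete to decide whether a graph splits into connected triples~\cite{dyer}, and this immediately excludes ratios below $3/2$ for \textsc{Max-Min BCP} and below $4/3$ for \textsc{Min-Max BCP}.

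Our min-max algorithm refines the balanced crown decomposition of~\cite{crown}. It moves sets along distance labels, as Gairing et al.~\cite{gairing} do for scheduling. Both BCP algorithms round fractional assignments on a forest, an idea from~\cite{lst,st,bd}. The max-min algorithm adapts the blossom contraction of Edmonds~\cite{edmonds} to vertex weights. The hardness proof combines a disjoint-paths gadget in the style of~\cite{eis} with the recursive gap amplification that Chen et al.~\cite{chen} use for directed confluent flows.

Before~\cite{hjkm}, exact \GL{} partitions could be computed for $k\le4$ (see~\cite{hoyer}), for chordal graphs~\cite{chordal}, and under stronger connectivity assumptions~\cite{cds}. From~\cite{hjkm} we take the notion of an essential terminal, the invariant that weight is assigned only to essential terminals, and the strategy of contracting vertices into terminals. Our additions are a price rule that selects the contraction while meeting every target exactly in a fractional sense, and an optimal final rounding. For unit weights, rounding bounds of this form are familiar from linear discrepancy~\cite{doerr}.

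\section{Preliminaries}

We write $n=|V|$ and $w(X)=\sum_{v\in X}w(v)$. Input weights are positive integers, but auxiliary graphs may have vertices of weight zero. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them, and $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. For a family $\calQ$ of disjoint sets, $w(\calQ)$ is the weight of its union.

A \emph{shipment} in a bipartite graph is a nonnegative function on its edges. Its \emph{support} consists of the edges with positive value, and its \emph{sum} at a node is the total value on the incident edges. We use two standard facts about flows. Both operations take polynomial time.
\begin{enumerate}[label=(F\arabic*)]
\item Suppose the node sums have upper bounds. Augmenting paths turn any feasible shipment into one of maximum total value, without decreasing any node sum.
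\item Shifting value around cycles makes the support a forest, without changing any node sum or increasing a given linear cost.
\end{enumerate}

\section{Approximation for BCP on general graphs}\label{sec:bcp}

Fix a threshold $\lambda>0$. A connected set is \emph{light} if it weighs less than $\lambda$ and \emph{heavy} otherwise. A vertex $s$ of a connected set $X$ is a \emph{center} of $X$ if all components of $X-s$ are light. These components are then called \emph{branches}. Both algorithms use the following refinement of a lemma from~\cite{crown}, proved in Appendix~\ref{app:bcp}.

\begin{lemma}\label{lem:three}
Given a connected set $X$ with $w(X)\ge2\lambda$, one can find in polynomial time
\begin{enumerate}[label=(\alph*),nosep]
\item a partition of $X$ into two heavy sets, or
\item a partition of $X$ into three pairwise adjacent light sets, or
\item a center of $X$.
\end{enumerate}
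\end{lemma}

Note that in case (b) any two of the three sets together form a heavy set.

\subsection{The min-max objective}

We derive Theorem~\ref{thm:minmax} from the following decomposition.

\begin{lemma}\label{lem:dec}
Let $\wmax\le\lambda\le w(V)$. In polynomial time one can partition $V$ into a set $H$, a family $\calQ$ of light sets, and a set $R$, such that
\begin{enumerate}[label=(\roman*),nosep]
\item $N(Q)\subseteq H$ for all $Q\in\calQ$;
\item the members of $\calQ$ can be assigned to adjacent vertices of $H$ so that each $h\in H$, together with its assigned sets, is heavy;
\item $R$ comes with a partition into at most $w(R)/\lambda$ connected sets, each of weight less than $2\lambda$.
\end{enumerate}
\end{lemma}

The algorithm maintains a partition $\calX$ of $V$ into labelled heavy sets. To \emph{settle} a heavy set $X$, label it \emph{small} if $w(X)<2\lambda$, and otherwise apply Lemma~\ref{lem:three}. In case (a), split $X$ and settle both halves. In case (b), label $X$ a \emph{triangle} and store the three sets. In case (c), label $X$ a \emph{star} and store the center.

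A star $X$ is \emph{overfull} if $w(X\setminus Q)\ge2\lambda$ for each of its branches $Q$. An overfull star therefore remains a star when it loses one branch. A branch $Q$ is \emph{open} if $N(Q)$ contains a vertex that is not the center of a star. Draw an arc from a star $X$ to another star $Y$ if a branch of $X$ is adjacent to the center of $Y$. Let $\dist(X)\in\{0,1,\dots,\infty\}$ be the distance along these arcs from $X$ to a star with an open branch.

\paragraph{Algorithm \texttt{Decompose}}
\begin{enumerate}
\item Set $\calX=\{V\}$ and settle $V$.
\item While some overfull star $X$ has $\dist(X)<\infty$:
\begin{enumerate}[label=2.\arabic*.]
\item \emph{Outer move.} If $\dist(X)=0$, take an open branch $Q$ of $X$ and a vertex $u\in N(Q)$ that is not the center of a star. Move $Q$ to the set $Y\in\calX$ containing $u$.
If $Y$ was not a triangle, settle $Y\cup Q$.
If it was, add $Q$ to the light set containing $u$. Should that set become heavy, split it from the union of the other two and settle both.
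\item \emph{Inner move.} Otherwise take a branch $Q$ of $X$ adjacent to the center of a star $Y$ with $\dist(Y)=\dist(X)-1$. Move $Q$ to $Y$. Since $Q$ is not open, it becomes a branch of $Y$.
\end{enumerate}
\item Let $H$ consist of the centers, and $\calQ$ of the branches, of the stars at infinite distance. Let $R$ be the union of all other sets of $\calX$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Lemma~\ref{lem:moves} in Appendix~\ref{app:bcp} shows that there are polynomially many moves. A branch of a star at infinite distance is not open, and all its neighbors are centers of stars at infinite distance. This gives (i). The stars themselves give (ii).

The set $R$ is a union of small sets, triangles, and stars that are not overfull. A small set weighs at least $\lambda$ and is kept as one part. Each of the other sets weighs at least $2\lambda$ and is cut into two parts of weight less than $2\lambda$. From a triangle we cut off one of its three sets. From a star $X$ we cut off a branch $Q$ with $w(X\setminus Q)<2\lambda$. This gives (iii).
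\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Take an integer $\lambda\in[\wmax,w(V)]$ and apply Lemma~\ref{lem:dec}. Consider the following transportation problem. Each $Q\in\calQ$ must ship $w(Q)$ units. It may ship for free to any $h\in N(Q)$, which has capacity $\lambda-w(h)$. It may also ship to an extra node $\bot$ of unlimited capacity, at cost $1/w(Q)$ per unit. Compute an optimal shipment whose support is a forest, and let $z$ be its cost.

\emph{Rounding.} Root each tree at $\bot$ if it contains $\bot$, and at a vertex of $H$ otherwise. Assign each $Q\in\calQ$ to one of its children if it has any, and to its parent if it is a leaf. A set assigned to $\bot$ is a leaf and contributes $1$ to the cost, so there are at most $z$ such sets. Each of them becomes a part. A vertex $h\in H$ receives leaves of total weight at most $\lambda-w(h)$, and possibly its parent, which is light. It forms a part with these sets. Including the parts of $R$, we get a connected partition into at most
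\begin{equation}\label{eq:count}
|H|+z+w(R)/\lambda
\end{equation}
parts, each of weight less than $2\lambda$.

\emph{Counting.} We show that \eqref{eq:count} is at most $k$ whenever $\lambda\ge\OPT$. Fix an optimal partition. Let $a$ of its parts meet $H$, let $b$ of them lie inside $R$, and let $\calQ'$ consist of the members of $\calQ$ that contain a part. Then $a+b+|\calQ'|\le k$.

By (i), a part $Z$ that meets some $Q\in\calQ\setminus\calQ'$ contains a vertex of $N(Q)\subseteq H$. Ship $w(Z\cap Q)$ units from $Q$ to such a vertex. This respects the capacities, since $w(Z)\le\lambda$, and it ships all of $\calQ\setminus\calQ'$. The $a$ parts cover $H$, the sets of $\calQ\setminus\calQ'$, and weight at least $w(R)-b\lambda$ of $R$. Hence the unused capacity of $H$ is
\[
\sigma=|H|\lambda-w(H)-w(\calQ\setminus\calQ')\ \ge\ (|H|-a-b)\lambda+w(R).
\]
By (ii), some shipment into $H$ fills all capacities. By (F1), ours can be augmented to fill them too. Afterwards $\calQ\setminus\calQ'$ still ships everything into $H$, and $\calQ'$ ships $\sigma$ units into $H$. Send the rest to $\bot$. All members of $\calQ'$ are light, so
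\[
z\le|\calQ'|-\sigma/\lambda\le k-|H|-w(R)/\lambda,
\]
as required.

Call $\lambda$ successful if the rounding gives at most $k$ parts. Binary search finds a successful $\lambda$ such that $\lambda=\wmax$ or $\lambda-1$ is unsuccessful. In both cases $\lambda\le\OPT$. If there are fewer than $k$ parts, split off leaves of spanning trees of the parts until there are $k$.
\end{proof}

\subsection{A matching lower bound on claw-free graphs}

The idea is to use $k$ edges of large weight, the anchors, to fix one root in each part. An unsatisfiable formula then forces one part to collect extra weight at each level of a recursion.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $d\in\mathbb N$. Let $\varphi$ be a 3-CNF formula in which each of the variables $x_1,\dots,x_p$ occurs. We first allow edges of weight $0$, and every weight not specified below is $0$.

\emph{The gadget.} For each $i$, join two vertices $a_i,b_i$ by two internally disjoint paths, the \emph{lanes} of $x_i$ and of $\neg x_i$. Add the edges $b_ia_{i+1}$ for $i<p$, and a pendant edge at $b_p$, the \emph{main exit}. The lane of a literal $\ell$ has two consecutive inner vertices $u_{\ell,C},u'_{\ell,C}$ for each clause $C$ containing $\ell$. Each clause $C$ has a vertex $v_C$, joined to each $u_{\ell,C}$ by a \emph{clause edge} of weight $1$. Each $u'_{\ell,C}$ has a pendant edge of weight $1$, a \emph{side exit}.

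\emph{The instance.} Take one gadget at level $1$ and attach a pendant edge $e_0$ to its vertex $a_1$. For each exit of a gadget at level $j<d$, identify the free end of the exit with the vertex $a_1$ of a new gadget at level $j+1$. At the free end of each exit at level $d$, attach a pendant \emph{anchor} edge of weight $d$. Let $k$ be the number of anchors. The graph has maximum degree $3$, and it has polynomial size because $d$ is fixed.

\emph{If $\varphi$ is satisfiable, then $\OPT\le d+4$.} Fix a satisfying assignment. The \emph{spine} of a gadget is the path that starts at $a_1$, follows the lanes of the false literals, and ends with the main exit. Start one path with $e_0$ and one with each side exit, and continue it along spines until it ends with an anchor. These paths are edge-disjoint, and each anchor lies on exactly one of them.

In each gadget, choose a true literal $\ell$ in every clause $C$. Add the edge $u_{\ell,C}u'_{\ell,C}$ and all edges at $v_C$ to the path that starts with the side exit at $u'_{\ell,C}$. The remaining edges have weight $0$, and we add them one at a time to adjacent parts. Each part has one anchor, at most one side exit, and at most three clause edges.

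\emph{If $\varphi$ is unsatisfiable, then $\OPT\ge2d$.} Suppose that all $k$ parts weigh less than $2d$. Then each contains exactly one anchor. The part $X$ containing $e_0$ contains a path $\Pi$ from $e_0$ to an anchor. Exits are bridges, so $\Pi$ crosses one gadget at each level, from $a_1$ to an exit. We claim that $X$ contains an edge of weight $1$ in each of these $d$ gadgets. This gives $w(X)\ge2d$, a contradiction.

If $\Pi$ uses no such edge in a gadget, then it follows one whole lane for each variable. Declare the literals of these lanes false. Some clause $C$ is falsified, so both lane edges at each neighbor of $v_C$ lie on $\Pi$. A part containing an edge at $v_C$ must reach an anchor, so it contains one of those lane edges. That part is $X$, which proves the claim.

Finally, let $m$ be the number of edges. Multiply all weights by $m$ and replace $0$ by $1$. The two cases become $\OPT\le(d+5)m$ and $\OPT\ge2dm$. For large $d$ their ratio exceeds $2-\varepsilon$.
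\end{proof}

\subsection{The max-min objective}

Let $2\lambda$ be a positive integer, and let $\nu(G)$ be the largest number of disjoint connected sets of weight at least $2\lambda$. We prove the following packing theorem.

\begin{theorem}\label{thm:pack}
In any vertex-weighted graph $G$, connected or not, one can find at least $\nu(G)$ disjoint heavy sets in polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:maxmin} from Theorem~\ref{thm:pack}]
Call an integer $\mu\in[1,w(V)]$ successful if Theorem~\ref{thm:pack} with $\lambda=\mu/2$ returns at least $k$ sets. Every $\mu\le\OPT$ is successful. Binary search finds a successful $\mu$ such that $\mu=w(V)$ or $\mu+1$ is unsuccessful, so $\mu\ge\OPT$. Keep $k$ of the sets, and add the other vertices one at a time to adjacent sets.
\end{proof}

A vertex of weight at least $\lambda$ is a heavy set by itself, and deleting it lowers $\nu$ by at most one. We may therefore assume that all vertices are light. It suffices to give a procedure that takes $f$ disjoint heavy sets and either finds $f+1$ such sets or proves $f\ge\nu(G)$.

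A \emph{blossom of rank} $r\ge0$ is a sequence of $2r+1$ disjoint light sets whose union $B$ weighs at least $2r\lambda$. For $r\ge1$ we also require that cyclically consecutive sets are adjacent. To \emph{contract} the blossom, replace $B$ by one vertex adjacent to $N(B)$, with weight $w(B)-2r\lambda\in[0,\lambda)$.

\begin{lemma}\label{lem:lift}
From $q$ disjoint heavy sets in the graph obtained by contracting a blossom of rank $r$, one can construct $q+r$ disjoint heavy sets in the graph before the contraction.
\end{lemma}
\begin{proof}
If $r\ge1$, any two sets of the blossom together weigh more than $2r\lambda-(2r-1)\lambda=\lambda$. So after omitting any one set, the others can be paired along the cycle into $r$ heavy sets. This suffices if the new vertex $z$ lies in none of the $q$ given sets.

Suppose $z$ lies in a given set $X$. Add each component of $X-z$ to an adjacent set of the blossom. The $2r+1$ enlarged sets have total weight $w(X)+2r\lambda\ge(2r+1)\lambda$, so one of them is heavy. Use it in place of $X$, and pair the other $2r$ sets.
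\end{proof}

The procedure works in a graph $G'$ obtained from $G$ by contracting blossoms of total rank $\rho$. The vertices of $G'$ are partitioned into objects of three kinds:
\begin{itemize}[nosep]
\item \emph{pieces}, which are heavy sets of original vertices, of weight less than $2\lambda$;
\item \emph{heads}, which are single original vertices;
\item \emph{tokens}, which are single light vertices, original or contracted.
\end{itemize}
Pieces and heads are called \emph{sinks}. We also keep a shipment $y$ from tokens to adjacent sinks, in which each token $z$ ships at most $w(z)$. The \emph{load} of a sink is its weight plus the amount it receives. Every load is at most $2\lambda$, and a sink of load $2\lambda$ is \emph{full}. With $q$ denoting the number of sinks, the invariant is
\begin{equation}\label{eq:inv}
q+\rho=f,\qquad\text{and every head is full.}
\end{equation}
By Lemma~\ref{lem:lift}, we are done once we find $q+1$ disjoint heavy sets in $G'$.

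Initially $G'=G$ and $y=0$. Trim each of the $f$ given sets by removing leaves of a spanning tree until it weighs less than $2\lambda$. It stays heavy because all vertices are light. The trimmed sets are the pieces, and all other vertices are tokens.

\begin{lemma}\label{lem:root}
Suppose the support of $y$ is a forest $F$. Let $A$ be a set of tokens and sinks that meets each tree of $F$ in a subtree or not at all. Then the sinks outside $A$ extend to disjoint heavy sets, using only tokens outside $A$.
\end{lemma}
\begin{proof}
Root each tree, at a node of $A$ if it has one. Give each sink outside $A$ its children, which are also outside $A$. A piece is already heavy. A head is full and misses at most one of its neighbors in $F$, which is light. So it becomes heavy.
\end{proof}

\paragraph{Algorithm \texttt{Augment}} Repeat the following steps.
\begin{enumerate}
\item Use (F1) and (F2) to make $y$ maximum, with a forest $F$ as its support. Heads remain full.
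\item If some piece $X$ is full, apply Lemma~\ref{lem:three} to $Z=X\cup N_F(X)$.
\begin{enumerate}[label=2.\arabic*.]
\item In case (a), return $f+1$ heavy sets.
\item In case (b), contract the resulting blossom of rank $1$ to a token.
\item In case (c), make the center $s$ a head and contract each branch, as a blossom of rank $0$, to a token.
\end{enumerate}
\item Otherwise, if two tokens $z,z'$ are adjacent, perform the first applicable step.
\begin{enumerate}[label=3.\arabic*.]
\item If $\{z,z'\}$ is light, contract it, as a blossom of rank $0$, to a token.
\item If $z$ and $z'$ lie in different trees of $F$, return $f+1$ heavy sets.
\item Let $z=z_0,X_1,z_1,\dots,X_r,z_r=z'$ be the path in $F$, and put $B_i=X_i\cup(N_F(X_i)\setminus\{z_{i-1},z_i\})$. If some $B_i$ is heavy, return $f+1$ heavy sets. Otherwise contract the blossom $z_0,B_1,z_1,\dots,B_r,z_r$ to a token.
\end{enumerate}
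\item If neither Step 2 nor Step 3 applies, report $f\ge\nu(G)$.
\end{enumerate}
A new token inherits the shipments that the tokens inside it made to sinks not involved in the step. In Step 2.3, the token formed from a branch $Q$ also ships $w(Q\cap X)+\sum_{z\in Q\setminus X}y(z,X)$ to $s$.

\begin{lemma}\label{lem:steps}
Steps 2 and 3 can be carried out and preserve the stated properties of $y$ and~\eqref{eq:inv}. They are executed at most $2n$ times.
\end{lemma}
\begin{proof}
We first construct the returned sets. In Step 2.1, apply Lemma~\ref{lem:root} with $A$ consisting of $X$ and its neighbors in $F$. This gives $q-1$ heavy sets outside $Z$, and $Z$ supplies two more. In Step 3.2, take $A=\{z,z'\}$. This gives $q$ heavy sets, and $\{z,z'\}$ is one more.

In Step 3.3, the sets $B_j$ and the tokens $z_j$ are pairwise disjoint because $F$ is a forest. Suppose that $B_i$ is heavy. Take
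\[
\{z_0,z_r\},\qquad B_i,\qquad B_j\cup\{z_j\}\ \ (j<i),\qquad B_j\cup\{z_{j-1}\}\ \ (j>i).
\]
These $r+1$ sets are disjoint. They are heavy, since each $X_j$ with $j\ne i$ misses only one of its neighbors in $F$. Lemma~\ref{lem:root}, with $A$ consisting of the $X_j$ and their neighbors in $F$, gives $q-r$ further sets. If instead all $B_i$ are light, then all $X_i$ are heads. They are full, so the sequence weighs at least $2r\lambda$ and is a blossom of rank $r$.

Now consider the contractions. In Step 2.2 (where $r=1$) and in Step 3.3, the contracted set $B$ consists of $r$ full sinks and all tokens shipping to them. These tokens therefore ship at most $w(B)-2r\lambda$ to other sinks, and this is the weight of the new token. The number $q$ falls by $r$, and $\rho$ rises by $r$. In Step 3.1 the new token clearly ships at most its weight.

In Step 2.3, the center $s$ lies in $X$, since $X$ is heavy and cannot be inside a branch. So $s$ is an original vertex. Each new token is adjacent to $s$ and ships at most its weight. The load of $s$ equals the former load of $X$, which is $2\lambda$. In all steps, the loads of the other sinks are unchanged.

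Each execution that does not return decreases the number of pieces plus the number of vertices of $G'$.
\end{proof}

\begin{lemma}\label{lem:cert}
If Step 4 is reached, then $f\ge\nu(G)$.
\end{lemma}
\begin{proof}
Start from the tokens that ship less than their weight. Walk from a token to any adjacent sink, and from a sink to any token that ships to it. Let $H$ be the set of sinks reached. Since $y$ is maximum, they are all full. Since Step 2 does not apply, they are all heads. Since Step 3 does not apply, all neighbors of a reached token lie in $H$.

A token $z$ represents a set $V_z$ of original vertices with $w(V_z)=w(z)+2\lambda\rho_z$, where $\rho_z$ is the total rank of the contractions that produced $z$. We have $\sum_z\rho_z=\rho$. Let $R$ be the set of original vertices represented by the tokens and sinks that were not reached. Each such token ships all its weight, and only to sinks that were not reached. Hence
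\[
w(R)\le2\lambda\Bigl(q-|H|+\sum_{z\text{ not reached}}\rho_z\Bigr).
\]
Consider disjoint connected sets of weight at least $2\lambda$ in $G$. At most $|H|$ of them meet $H$. Each of the others lies in $R$, or in $V_z$ for a reached token $z$. At most $w(R)/(2\lambda)$ lie in $R$. At most $\rho_z$ lie in $V_z$, because $w(z)<\lambda$. The total is at most $q+\rho=f$.
\end{proof}

Starting with $f=0$ and calling \texttt{Augment} at most $n+1$ times proves Theorem~\ref{thm:pack}.

\section{The Weighted \GL{} Theorem for $k$-connected Graphs}\label{sec:gl}

We work with a digraph $D$ and a set $K$ of terminals that have no outgoing arcs. For a set $L$ of non-terminals, let $\partial L$ be the set of vertices outside $L$ that receive an arc from $L$. For a non-terminal $v$, let $\kappa(v)$ be the minimum of $|\partial L|$ over sets $L$ of non-terminals containing $v$. A set attaining this minimum is \emph{$v$-tight}. A terminal $t$ is \emph{essential} for $v$ if $t\in\partial L$ for some $v$-tight $L$. By Menger's theorem, this is the notion introduced in~\cite{hjkm}.

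\subsection{Essential terminals}

Write $\overline L=L\cup\partial L$. Then $\overline{L\cup M}=\overline L\cup\overline M$ and $\overline{L\cap M}\subseteq\overline L\cap\overline M$, so
\begin{equation}\label{eq:sub}
|\partial(L\cup M)|+|\partial(L\cap M)|\le|\partial L|+|\partial M|.
\end{equation}
If $L$ and $M$ are $v$-tight, equality must hold. Then $L\cup M$ and $L\cap M$ are $v$-tight, and $\overline{L\cap M}=\overline L\cap\overline M$. Consequently, for each $t$ essential for $v$, there is a unique inclusion-minimal $v$-tight set $U(v,t)$ with $t\in\partial U(v,t)$. If $(v,t)$ is an arc, then $t$ is essential for $v$ and $U(v,t)$ is contained in every $v$-tight set.

For an arc $(p,t)$ with $t\in K$, to \emph{contract $p$ into $t$} means to delete $p$ and redirect its incoming arcs to $t$.

\begin{lemma}\label{lem:contract}
Let $v\ne p$, and let $s$ be essential for $v$. If $s$ is no longer essential for $v$ after contracting $p$ into $t$, then in $D$ the terminal $t$ is essential for $v$ and $U(v,t)\subsetneq U(v,s)$.
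\end{lemma}
\begin{proof}
Primes refer to the contracted digraph. Put $U=U(v,s)$ and $\kappa=\kappa(v)$. If $p\notin L$, then $\partial'L$ arises from $\partial L$ by replacing $p$ with $t$. So $|\partial'L|=|\partial L|-1$ if $p,t\in\partial L$, and $|\partial'L|=|\partial L|$ otherwise.

Suppose $\kappa'(v)\ge\kappa$. If $p\notin U$, then $U$ remains $v$-tight and $s\in\partial'U$. If $p\in U$, then $t\in\partial U$, so $\partial'(U-p)\subseteq\partial U$. Since $\kappa'(v)\ge\kappa$, these two sets are equal. In both cases $s$ remains essential, contrary to the assumption.

Hence $\kappa'(v)=\kappa-1$, and some $v$-tight set $L$ of $D$ has $p,t\in\partial L$. Thus $t$ is essential for $v$ and $p\notin U(v,t)$. If $p\notin U$, then $U\cup L$ is $v$-tight in $D$ and has $p,t,s$ in its boundary. It is then also $v$-tight after the contraction, so $s$ would remain essential. Therefore $p\in U$. This gives $t\in\partial U$, and so $U(v,t)\subseteq U-p$.
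\end{proof}

\begin{lemma}\label{lem:delete}
Let $S\subseteq K$, and let $P$ be the set of vertices with an arc into $S$. Suppose every nonempty $P'\subseteq P$ has more than $|P'|$ out-neighbors in $S$. Let $v\notin P$ be a non-terminal and let $s$ be essential for $v$. Then $s\notin S$, and $s$ is essential for $v$ in $D-(P\cup S)$.
\end{lemma}
\begin{proof}
Let $L$ be $v$-tight and put $P'=L\cap P$. Then $\partial(L\setminus P')\subseteq(\partial L\setminus S)\cup P'$. If $P'\neq\emptyset$, the right-hand side is smaller than $\partial L$, which is impossible. So every $v$-tight set avoids $P$, and therefore $s\notin S$.

In $D-(P\cup S)$ the boundary of a set $L$ is $\partial'L=\partial L\setminus P$. Let $M$ be $v$-tight in that digraph, and put $U=U(v,s)$. We have $|\partial(U\cap M)|\ge|\partial U|$ and $\partial(U\cap M)\cap P\subseteq\partial U\cap P$. It follows that $|\partial'(U\cap M)|\ge|\partial'U|$. Applying \eqref{eq:sub} to $\partial'$ gives $|\partial'(U\cup M)|\le|\partial'M|$. Thus $U\cup M$ is $v$-tight in $D-(P\cup S)$, and $s$ lies in its boundary.
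\end{proof}

\subsection{Optimal two-sided bounds}

The only error in our algorithm comes from the following rounding step, proved in Appendix~\ref{app:gl}.

\begin{lemma}\label{lem:round}
Let $x$ be a shipment between sets $P$ and $S$ whose support is a forest. Suppose $|S|\le k$, and each $p\in P$ ships exactly $w(p)\in(0,W]$. In polynomial time one can assign each $p$ to a neighbor $\phi(p)$ in the support so that
\[
\Bigl|\sum_{p:\,\phi(p)=t}w(p)-\sum_px(p,t)\Bigr|\le\Bigl(1-\frac1k\Bigr)W\qquad\text{for all }t\in S.
\]
\end{lemma}

To obtain the initial digraph, replace each edge of $G$ by two opposite arcs and delete the arcs leaving $K=\{t_1,\dots,t_k\}$. The terminal $t=t_i$ has a current part $C_t$ and a remaining demand $c_t=w_i-w(C_t)$. Initially $C_t=\{t\}$. A shipment $x$ from the non-terminals of $D$ to its terminals is \emph{valid} if
\begin{itemize}[nosep]
\item each non-terminal $v$ ships exactly $w(v)$, and each terminal $t$ receives exactly $c_t$;
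\item $x(v,t)>0$ only when $t$ is essential for $v$.
\end{itemize}

\paragraph{Algorithm \texttt{PricedGL}} While $K\neq\emptyset$:
\begin{enumerate}
\item For each $t$ essential for $v$, set $\gamma(v,t)=0$ if $(v,t)$ is an arc, and $\gamma(v,t)=|U(v,t)|$ otherwise.
\item Compute a valid shipment $x$ of minimum $\gamma$-cost whose support is a forest. Compute also optimal dual prices $\pi_t$. By complementary slackness,
\begin{equation}\label{eq:price}
x(v,s)>0\ \Longrightarrow\ \gamma(v,s)+\pi_s\le\gamma(v,t)+\pi_t\quad\text{for all $t$ essential for $v$.}
\end{equation}
\item Let $S$ be the set of terminals of minimum price, and let $P$ be the set of vertices with an arc into $S$.
\begin{enumerate}[label=3.\arabic*.]
\item If some $p\in P$ ships all its weight to a single terminal $t$, add $p$ to $C_t$ and contract $p$ into $t$.
\item Otherwise apply Lemma~\ref{lem:round} to the restriction of $x$ to $P\times S$. Add each $p\in P$ to $C_{\phi(p)}$. Delete $P\cup S$ from $D$, and output the parts $C_t$ for $t\in S$.
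\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:valid}
A valid shipment exists at the start of every iteration and at termination. Whenever $p\in P$ and $x(p,s)>0$, we have $s\in S$ and $(p,s)$ is an arc. In Step 3.2, the terminals of $S$ receive weight only from $P$.
\end{lemma}
\begin{proof}
Initially every nonempty set $L$ of non-terminals has $|\partial L|\ge k$, since otherwise $\partial L$ would separate $L$ from a terminal in $G$. So $V\setminus K$ is $v$-tight for every non-terminal $v$, and its boundary is $K$. Every terminal is therefore essential for every $v$. The demands are nonnegative and sum to $w(V\setminus K)$, so a valid shipment exists.

Let $p\in P$ have an arc to $t\in S$, and let $x(p,s)>0$. By \eqref{eq:price}, $\gamma(p,s)+\pi_s\le\pi_t$. Since $\pi_t$ is minimum, $s\in S$ and $\gamma(p,s)=0$. So $(p,s)$ is an arc.

Consider Step 3.1. Here $t\in S$. Let $v\ne p$ and $x(v,s)>0$, and suppose that $s$ stops being essential for $v$. Lemma~\ref{lem:contract} gives $U(v,t)\subsetneq U(v,s)$. Then $(v,s)$ is not an arc, and
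\[
\gamma(v,t)\le|U(v,t)|<|U(v,s)|=\gamma(v,s).
\]
Since $\pi_t\le\pi_s$, this contradicts \eqref{eq:price}. So $x$, restricted to the remaining vertices, is valid after the contraction.

Consider Step 3.2. Each $p\in P$ has at least two support edges, and all of them are arcs into $S$. The support is a forest, so every nonempty $P'\subseteq P$ has more than $|P'|$ out-neighbors in $S$. By Lemma~\ref{lem:delete}, no vertex outside $P$ ships to $S$, and $x$ restricted to $D-(P\cup S)$ is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
Every iteration removes a vertex from $D$, so there are at most $n$ iterations. When no terminal is left, no other vertex is left either, because a valid shipment exists and weights are positive. An arc $(p,t)$ of $D$ always means that $p$ is adjacent to $C_t$ in $G$. Hence the output is a connected $k$-partition with the prescribed terminals.

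When $t=t_i$ is removed in Step 3.2, Lemma~\ref{lem:valid} gives $\sum_{p\in P}x(p,t)=c_t=w_i-w(C_t)$. Lemma~\ref{lem:round} then gives the error bound. The running time is analyzed in Appendix~\ref{app:gl}.

For optimality, take any $k$-connected graph with at least $2k$ vertices, and give every vertex weight $k$. Choose all targets congruent to $1$ modulo $k$. The differences $w(T_i)-w_i$ sum to zero and are all congruent to $-1$. So one of them is at least $k-1=(1-\frac1k)W$. If all targets are congruent to $-1$, then likewise some difference is at most $-(k-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Apply Theorem~\ref{thm:gl} with the $k$ heaviest vertices as terminals. Then $W\le w(t_i)\le\min\{w_i,w(T_i)\}$. Hence each of $w_i$ and $w(T_i)$ is at most $2-\frac1k$ times the other.
\end{proof}

\appendix
\section{Missing details from Section~\ref{sec:bcp}}\label{app:bcp}

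\subsection{Proof of Lemma~\ref{lem:three}}

Maintain a partition $(A,B)$ of $X$ in which $B$ is connected and $A$ is light or empty. Start with $A=\emptyset$. Choose $u\in B$ adjacent to $A$, or arbitrarily if $A$ is empty.

Suppose $B-u$ has a heavy component $B'$. The set $X\setminus B'$ is connected and contains $A\cup\{u\}$. If it is heavy, we have (a). Otherwise continue with $(X\setminus B',B')$.

Suppose now that all components of $B-u$ are light. If none is adjacent to $A$, then $u$ is a center and we have (c). Otherwise let $Q$ be one that is adjacent to $A$. The sets $A$, $Q$ and $B\setminus Q$ are connected and pairwise adjacent. If $A\cup Q$ is light, continue with $(A\cup Q,B\setminus Q)$. If $A\cup Q$ is heavy, we have (a) when $B\setminus Q$ is heavy and (b) when it is light.

The set $A$ gains a vertex in every round, so there are at most $|X|$ rounds.\qed

\subsection{Running time of \texttt{Decompose}}

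\begin{lemma}\label{lem:moves}
Algorithm \texttt{Decompose} makes $O(n^3)$ outer moves, and $O(n^3)$ consecutive inner moves at a time.
\end{lemma}
\begin{proof}
A set $Y$ of weight at least $2\lambda$ has at most one center. Indeed, suppose $s\ne s'$ are both centers. Then $Y$ is covered by the component of $Y-s$ containing $s'$ and the component of $Y-s'$ containing $s$, and both are light. Moreover, if $Y$ is heavy, then any center of $Y\cup Q$ lies in $Y$ and is a center of $Y$. So a star that receives a branch and remains a star keeps its center.

There are at most $n$ splits. Between splits, labels only advance in the order small, star, triangle. Hence $O(n^2)$ outer moves cause a split or a change of label. Every other outer move decreases the total number of branches of stars: either $Q$ joins a set that is not a star, or it merges with the branch containing $u$. Inner moves do not change this number, which is at most $n$. This bounds the outer moves.

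During a run of inner moves, the centers, the family of branches, and the set of stars with an open branch stay fixed. When $Q$ moves to $Y$, the star $Y$ has minimum distance among the stars whose centers are adjacent to $Q$. All new arcs lead from $Y$ to such stars, so no distance decreases. When $Q$ next leaves $Y$, it goes to one of these stars, whose distance is then smaller than that of $Y$. So $\dist(Y)$ has increased in the meantime. Finite distances are less than $n$, and thus each branch enters each star at most $n$ times.
\end{proof}

\section{Missing details from Section~\ref{sec:gl}}\label{app:gl}

\subsection{Proof of Lemma~\ref{lem:round}}

Scale so that $W=1$, and treat each tree of the support separately. Call the nodes of $S$ terminals, and let the tree have $q\le k$ of them. We achieve error at most $1-1/q$. This is trivial for $q=1$, so assume $q\ge2$.

Root the tree at a node whose removal leaves at most $q/2$ terminals in each component. For a node $u$, let $\delta_u$ be the number of terminals in its subtree, divided by $q$. Then $\delta_u=1$ at the root and $\delta_u\le\frac12$ elsewhere.

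The \emph{error} of an edge $pt$ is $w(p)-x(p,t)$ if $\phi(p)=t$, and $-x(p,t)$ otherwise. We must bound the sum of the errors at each terminal. Call a choice of $\phi(p)$ \emph{safe} if, for every child $t$ of $p$, the error of $pt$ has absolute value at most $1-\delta_t$. Consider two conditions on $p\in P$:
\begin{enumerate}[label=(\Alph*),nosep]
\item $x(p,t)\le1-\delta_t$ for all children $t$ of $p$;
\item $x(p,t)\ge\delta_tw(p)$ for some child $t$ of $p$.
\end{enumerate}
Under (A), assigning $p$ to its parent is safe.

Under (B), assigning $p$ to a suitable child is safe. A child that violates (A) has $x(p,t)>\frac12$, so there is at most one, and it satisfies (B). Choose that child if it exists, and any child satisfying (B) otherwise. The error at the chosen child $t$ is at most $(1-\delta_t)w(p)\le 1-\delta_t$, and all other children satisfy the inequality in (A).

If the root lies in $P$, it satisfies (B), because the values $\delta_t$ of its children sum to $1$. We make a safe choice for it. Every other $p\in P$ is of one of three kinds.
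\begin{itemize}
\item Condition (A) fails at a child $t$. We assign $p$ to $t$. The error on the edge from $p$ to its parent has absolute value at most $1-x(p,t)<\delta_t\le\delta_p$.
\item Condition (B) fails. Then $x(p,t)<\delta_t\le1-\delta_t$ for all children $t$, so (A) holds. We assign $p$ to its parent. The error on that edge is the sum of $x(p,t)$ over the children, which is at most $\delta_p$.
\item Both conditions hold. We call $p$ \emph{free}, and it can safely go either up or down.
\end{itemize}

Now process the terminals from the top down. At a terminal $t$, a safe choice has already been made for its parent, if it has one. The errors on the edges to the parent and to the non-free children sum to at most
\[
(1-\delta_t)+\sum_{p\text{ child of }t}\delta_p=1-\frac1q
\]
in absolute value. Treat the free children one at a time. Each offers a choice between a nonpositive and a nonnegative error, and the two differ by $w(p)\le1$. The interval $[-(1-\frac1q),\,1-\frac1q]$ has length at least $1$, so one of the two choices keeps the running sum inside it.\qed

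\subsection{Running time of \texttt{PricedGL}}

Fix a non-terminal $v$. Split each vertex $u$ into an arc $u^-u^+$ of capacity $1$. Replace each arc $(u,u')$ of $D$ by an uncapacitated arc from $u^+$ to $u'^-$, and join $t^+$ to a common sink by an uncapacitated arc for every terminal $t$. Use $v^+$ as the source.

If $Y$ is the source side of a minimum cut, then $L=\{u:u^+\in Y\}$ is $v$-tight, and the cut arcs correspond to $\partial L$. Every $v$-tight set arises in this way. After computing a maximum flow, search the residual graph from $\{v^+,t^-\}$. The terminal $t$ is essential for $v$ exactly when the search does not reach the sink, and in that case the reached set determines $U(v,t)$. There are at most $k$ augmentations and $k$ searches for each $v$. So Step 1 takes $O(kn|E|)$ time.

Orlin's algorithm~\cite{orlin} solves an uncapacitated minimum-cost flow problem with $N$ nodes and $M$ arcs, including dual prices, in $O(N\log N\,(M+N\log N))$ operations. In Step 2 we have $N\le n$ and $M\le kn$, which gives $O(n^2\log n\,(k+\log n))$. Making the support a forest and performing Step 3 take $O(kn^2)$ operations.

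Since $G$ is $k$-connected, $|E|\ge kn/2$. Together with $k\log n\le k^2+\log^2n$, this bounds one iteration by $O(kn|E|+n^2\log^2n)$. There are at most $n$ iterations, which gives the bound in Theorem~\ref{thm:gl}.

\end{document}
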